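# Optimal query complexity of estimating operator norm distance, with nearly optimal sample complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of estimating the operator norm distance $\mathrm T_\infty(\rho_0,\rho_1)=\frac12\|\rho_0-\rho_1\|_\infty$ to within additive error $\epsilon$ when at least one state has rank at most $r$. The choice $r=\infty$ imposes no promise. Liu, Wang, and Yu (2026) settled $r=1$. For general states, they placed the query complexity between $\Omega(1/\epsilon)$ and $\widetilde O(1/\epsilon^{3/2})$ and gave an estimator using $\widetilde O(1/\epsilon^3)$ samples. We prove the following.

1. The query complexity is $\Theta\big(\sqrt{\min\{r,1/\epsilon\}}/\epsilon\big)$ for every $r$, with no logarithmic gap. For general states it is therefore $\Theta(1/\epsilon^{3/2})$.
2. The sample complexity is $O\big(\log(2\min\{r,1/\epsilon\})/\epsilon^2\big)$. This is optimal for constant $r$, and optimal up to one logarithmic factor in general.

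The query algorithm rests on a filtered purification that provides a warm start at every rank. The lower bound uses an adversary operator built from rational representations of the general linear group.

## 1 Introduction

Estimating how far apart two quantum states are is a basic task in quantum property testing, and its cost depends strongly on the distance. For the trace distance, the cost grows with the rank [CGW26, Pat26]. For the Schatten $\alpha$-norm distance with fixed $\alpha>1$, it is independent of the rank [LW25].

Liu, Wang, and Yu [LWY26] extended rank independence to the endpoint $\alpha=\infty$. Their estimator uses $\Theta(1/\epsilon)$ queries to the state-preparation circuits when one state is pure, and $O(\log(1/\epsilon)/\epsilon^{3/2})$ queries in general. They asked for optimal query and sample bounds, and for the class of mixed states that admit a warm start. Their two results also suggest a finer question:

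> How does the cost of estimating $\mathrm T_\infty$ change as the smaller of the two ranks grows from one to infinity?

We answer it up to a constant factor for queries, and up to a logarithmic factor for samples.

### 1.1 Main results

Throughout, $r\in\{1,2,\dots,\infty\}$ is a known upper bound on $\min\{\operatorname{rank}\rho_0,\operatorname{rank}\rho_1\}$. The algorithm is not told which state satisfies it. Complexities are worst-case over the dimension, the success probability is $2/3$, and $\epsilon$ is below a universal constant.

**Theorem 1.1 (Optimal query complexity).** *The query complexity of estimating $\mathrm T_\infty(\rho_0,\rho_1)$ to within additive error $\epsilon$ is*
$$\Theta\left(\frac{\sqrt{\min\{r,1/\epsilon\}}}{\epsilon}\right).$$

**Theorem 1.2 (Nearly optimal sample complexity).** *The same task can be solved with $O\big(\log(2\min\{r,1/\epsilon\})/\epsilon^2\big)$ samples of each state.*

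The known sample lower bound is $\Omega(1/\epsilon^2)$ [Wan24]. The comparison with earlier work is as follows.

- **Query lower bound.** The bound in [LWY26] is $\Omega(1/\epsilon)$. Theorem 1.1 closes the square-root gap left there. By Theorem 1.2, sample-to-query lifting [WZ23, TWZ25] cannot prove more than $\widetilde\Omega(1/\epsilon)$, so another method is needed.
- **Query upper bound.** Jeffery and Witteveen [JW26] removed the logarithmic overhead from guided phase estimation. Using their routine in [LWY26] gives $O(1/\epsilon^{3/2})$, so we do not claim that case of the upper bound as new. The new bound is $O(\sqrt r/\epsilon)$. For example, it gives $O(1/\epsilon)$ when one state has rank two and the other is arbitrary.
- **Sample upper bound.** The bound in [LWY26] is $O(\log^2(1/\epsilon)/\epsilon^3)$, and combining [JW26] with lifting gives $O(1/\epsilon^3)$. Theorem 1.2 lowers the exponent to its optimal value $2$.

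### 1.2 Proof techniques

Write $\Delta=(\rho_0-\rho_1)/2$ and $\sigma=(\rho_0+\rho_1)/2$.

**A filtered purification provides a warm start.** A rank-two example in [LWY26] shows that the input states may have arbitrarily small overlap with the extremal eigenvectors of $\Delta$. We apply $(\sigma+\eta)^{-1/2}$, with $\eta=\|\Delta\|_\infty$, to a purification of $\sigma$. After normalization, the squared overlap is at least $1/(30r)$. We use this vector inside a dual adversary solution, which avoids the overhead of nesting approximate subroutines.

**Two ensembles with nearly equal purity are hard to distinguish.** One hard ensemble lowers one eigenvalue of $I/d$ by about $1/N$. The other lowers four eigenvalues by about $1/(2N)$. For each ensemble, holomorphic extension embeds part of $L^2(\mathrm U(d))$ into the space of functions of the oracle. On this part, a query acts approximately as a weighted shift of highest weights, and the two shifts nearly agree. The main difficulty is that erasing a copy of the purification can leave the holomorphic subspace. We bound this leakage by $O(1/(N\sqrt d))$ per query.

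**Smoothed eigenvalue counts have dimension-free variance.** For samples, we estimate $\operatorname{tr}f(\Delta)$ without bias, where $f$ is a binomial tail probability. Each fluctuation term is an average of permutation operators multiplied by contractions, so its norm does not depend on the dimension.

### 1.3 Discussion and open problems

Our bounds count queries and samples. Unlike [LWY26], we make no claim about gate complexity. Two questions remain.

(i) Can the logarithm in Theorem 1.2 be removed?

(ii) Can both upper bounds be attained in time polynomial in the number of qubits and $1/\epsilon$?

### 1.4 Related works

Patel [Pat26] proved that trace distance estimation takes $\widetilde\Theta(r/\epsilon)$ queries under a one-sided rank promise, also using resolvent integrals and filtered purifications. The conversion of dual adversary solutions into algorithms is due to [Rei11, LMR+11, Bel15].

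Fanizza, O'Donnell, and Wadhwa [FOW26] proved sample lower bounds by matching moments of ensembles built from random projectors, whose tensor moments have product formulas. Our choice of ensembles follows that idea. Our lower bound uses the negative-weight adversary method [HLŠ07, Bel15] with symmetry reduction as in [AMRR11]. Its embedding is a variant of Hall's transform for compact groups [Hal94].

Our variance analysis uses the quantum Hoeffding decomposition [GB10]. Chen, Gao, and Wang [CGW26] applied it to trace polynomials of $\Delta$ to estimate the trace distance, and [BOW19] analyzed the quadratic case.

## 2 Preliminaries

### 2.1 Closeness measures and access model

We write $\|\cdot\|$ for the operator norm and the Euclidean norm, and we omit tensor factors of the identity. Thus $\mathrm T_\infty(\rho_0,\rho_1)=\|\Delta\|\le1/2$, and
$$-\sigma\preceq\Delta\preceq\sigma,\qquad \|\Delta\|_1\le\min\{1,\,2r\|\Delta\|\}.\tag{1}$$
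The last bound holds because $\Delta$ is traceless and has at most $r$ eigenvalues of one of the two signs.

The unitary $Q_b$ maps $|0\rangle$ to a purification of $\rho_b$. A query is a possibly controlled call to $Q_b$ or $Q_b^\dagger$. With $O(1)$ queries, one can implement the following [LC19, CW12]:

- a unitary $Q_\sigma$ that prepares a purification $\psi$ of $\sigma$;
- unitary dilations $U_\Delta$ and $U_\sigma$, whose all-zero ancilla blocks are $\Delta$ and $\sigma$.

For two pure states, the trace distance equals $2\mathrm T_\infty$. Estimating it requires $\Omega(1/\epsilon)$ queries and $\Omega(1/\epsilon^2)$ samples [Wan24, Theorems V.2 and B.2].

### 2.2 From threshold tests to estimation

For $0<\delta\le\eta\le1$, an *$(\eta,\delta)$-test* distinguishes $\|\Delta\|\ge\eta$ from $\|\Delta\|\le\eta-\delta$ with probability at least $2/3$.

**Lemma 2.1.** *Suppose every $(\eta,\delta)$-test can be performed at cost $c(\delta)$, where $\delta c(\delta)$ is nonincreasing. Then $\|\Delta\|$ can be estimated to within $\epsilon$ at cost $O(c(\epsilon/3))$.*

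*Proof.* Maintain an interval $[a,a+3\delta]$ containing $\|\Delta\|$, starting from $[0,1/2]$. An $(a+2\delta,\delta)$-test lets us discard its lower or upper third. Stop when the length is at most $\epsilon$.

In the $j$-th round from the end, $\delta\ge(3/2)^{j-1}\epsilon/3$. Repeat that test $O(j)$ times to reduce its error to $4^{-j}$. The total error is at most $1/3$, and the total cost is $\sum_jO(j)(2/3)^{j-1}c(\epsilon/3)$. ∎

### 2.3 Algorithms from dual adversary solutions

The next lemma is known [Rei11, LMR+11, Bel15]. We include a proof of the form we need.

**Lemma 2.2.** *Let $\{O_x\}$ and $\{O_y\}$ be families of unitaries on a finite-dimensional space. Suppose that for all $x,y$,*
$$\sum_l\langle u_x^l,\,((O_x-O_y)\otimes I)\,v_y^l\rangle=1,$$
*where the sum is finite and $I$ acts on an auxiliary Hilbert space. Then the families can be distinguished with $O(W)$ queries, where $W=\sum_l\sup_x\|u_x^l\|\sup_y\|v_y^l\|$.*

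*Proof.* By rescaling and taking direct sums, we may assume that there is one term. Note that $W\ge1/2$. Replacing $O$ by $\left(\begin{smallmatrix}0&O\\O^\dagger&0\end{smallmatrix}\right)$, we may assume $O=2P-I$ for a projector $P$. Set
$$a_x=P_xu_x\oplus(I-P_x)u_x,\qquad b_y=2(I-P_y)v_y\oplus(-2P_yv_y).$$
Then $\langle a_x,b_y\rangle=1$. The projector $\widetilde P=P\oplus(I-P)$ satisfies $\widetilde P_xa_x=a_x$ and $\widetilde P_yb_y=0$. Rescale so that $\|a_x\|\le1/2$ and $\|b_y\|\le4W$.

Adjoin an orthogonal unit vector $e$, and let $P_0$ project onto the closed span of all $e+a_x$. Define
$$V=\big(2(|e\rangle\langle e|+\widetilde P)-I\big)(2P_0-I),\qquad A=\frac1k\sum_{j<k}V^j.$$
A linear combination of unitaries accepts with probability $\|Ae\|^2$ using $O(k)$ queries.

On input $x$, $V$ fixes $e+a_x$, so $\|Ae\|^2\ge4/5$. On input $y$, we have $P_0(e-b_y)=0$, and hence $(I-V)(e-b_y)=2e$. Telescoping gives $\|Ae\|\le(1+4W)/k$, which is at most $1/2$ for $k=\lceil2+8W\rceil$.

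To obtain a finite workspace, apply the construction to finite $\zeta$-nets of the two families. The query count is independent of the nets, and the acceptance probabilities on other inputs change by $O(k\zeta)$. Take $\zeta$ small. ∎

## 3 An optimal quantum query algorithm for estimating operator norm distance

### 3.1 A filtered purification provides a warm start

For $\eta>0$, define $D=(\sigma+\eta)^{-1/2}$ and the unnormalized vector $\phi=D\psi$.

**Lemma 3.1 (Filtered warm-start lemma).**

1. *If $\|\Delta\|\ge\eta$ and $v$ is a unit eigenvector of $\Delta$ with eigenvalue $\pm\|\Delta\|$, then $\||v\rangle\langle v|\phi\|^2\ge1/15$.*
2. *If $\|\Delta\|\le\eta$, then $\|\phi\|^2\le\min\{2r,1/\eta\}$.*

*Proof.* The reduced operator of $\phi$ on the system register is $F=\sigma(\sigma+\eta)^{-1}$.

For (1), put $\lambda=\|\Delta\|$, and let $P$ be the spectral projector of $\sigma$ for $[0,\eta/2]$. By (1), $\|P\Delta P\|\le\lambda/2$. Therefore
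$$\lambda\|Pv\|=\|P\Delta v\|\le\tfrac\lambda2\|Pv\|+\lambda\|(I-P)v\|.$$
This gives $\|(I-P)v\|^2\ge1/5$. Since $F\succeq(I-P)/3$, we obtain $\langle v,Fv\rangle\ge1/15$.

For (2), the bound $F\preceq\sigma/\eta$ gives $\operatorname{tr}F\le1/\eta$. By symmetry, suppose $\rho_0$ has rank at most $r$, and let $P$ now project onto its support. Since $\sigma=\rho_0-\Delta$ and $\operatorname{tr}\Delta=0$,
$$\operatorname{tr}((I-P)\sigma)=\operatorname{tr}(P\Delta)\le r\eta.$$
Hence $\operatorname{tr}F\le\operatorname{tr}P+\operatorname{tr}((I-P)\sigma)/\eta\le2r$. ∎

### 3.2 The quantum query algorithm

**Theorem 3.2.** *There is an $(\eta,\delta)$-test using $O(\sqrt\kappa/\delta)$ queries, where $\kappa=\min\{2r,1/\eta\}$.*

*Proof.* We apply Lemma 2.2 to $O=U_\Delta\oplus U_\sigma\oplus Q_\sigma$. Let $x$ index inputs with $\|\Delta_x\|\ge\eta$, and let $y$ index inputs with $\|\Delta_y\|\le\eta-\delta$. The differences $\Delta_x-\Delta_y$, $\sigma_x-\sigma_y$, and $\psi_x-\psi_y$ are blocks of $O_x-O_y$.

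For each $x$, choose a sign $s$ and a unit vector $v$ with $s\Delta_xv=\lambda v$, where $\lambda=\|\Delta_x\|$. Put
$$\xi_x=\frac{|v\rangle\langle v|\phi_x}{\||v\rangle\langle v|\phi_x\|^2}.$$
Lemma 3.1 gives $\|\xi_x\|^2\le15$ and $\|\phi_y\|^2\le\kappa$. Expanding $\langle\xi_x,\phi_x\rangle=1$ yields
$$1=\langle\xi_x,\phi_y\rangle+\langle\xi_x,(D_x-D_y)\psi_y\rangle+\langle D_x\xi_x,\psi_x-\psi_y\rangle.\tag{2}$$
We put each term in the required form, treating integration variables as indices of an auxiliary $L^2$ space.

*First term.* Let $\mu=\eta-\delta/2$. Since $s\Delta_x\xi_x=\lambda\xi_x$,
$$\begin{aligned}\langle\xi_x,\phi_y\rangle&=\langle\xi_x,s(\Delta_x-\Delta_y)(\lambda-s\Delta_y)^{-1}\phi_y\rangle\\&=\int_0^\infty\big\langle se^{-t(\lambda-\mu)}\xi_x,\ (\Delta_x-\Delta_y)\,e^{-t(\mu-s\Delta_y)}\phi_y\big\rangle\,dt.\end{aligned}$$
To make the right vector independent of $x$, take its direct sum over both signs, and place the left vector in the summand $s$. The squared norms are at most $15/\delta$ and $2\kappa/\delta$.

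*Second term.* Let $G_z(t)=(t^2+\eta+\sigma_z)^{-1}$. We have $\frac2\pi\int_0^\infty G_z\,dt=D_z$ and $\frac2\pi\int_0^\infty G_z^2\,dt=\frac12D_z^3$. The resolvent identity gives
$$\langle\xi_x,(D_x-D_y)\psi_y\rangle=-\frac2\pi\int_0^\infty\langle G_x\xi_x,\ (\sigma_x-\sigma_y)\,G_y\psi_y\rangle\,dt.$$
With respect to $\frac2\pi dt$, the squared norms are at most $\frac{15}2\eta^{-3/2}$ and $\frac12\langle\phi_y,D_y\phi_y\rangle\le\frac12\kappa\eta^{-1/2}$.

*Third term.* The two vectors are $D_x\xi_x$ and $|0\rangle$, with squared norms at most $15/\eta$ and $1$.

Altogether,
$$W\le\frac{\sqrt{30\kappa}}\delta+\frac{\sqrt{15\kappa}}{2\eta}+\sqrt{\frac{15}\eta}=O\left(\frac{\sqrt\kappa}\delta\right).\qquad∎$$

Since $\eta\ge\delta$, Lemma 2.1 now gives the upper bound in Theorem 1.1.

## 4 A matching quantum query lower bound

Let $d$ be a power of two and $N$ an integer, with $d_0\le d\le N/100$ for a sufficiently large constant $d_0$. Write
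$$\theta=\frac1{N\sqrt d}.$$

**Theorem 4.1.** *Estimating $\mathrm T_\infty(\rho_0,I/d)$ to within $1/(20N)$, for a $d$-dimensional state $\rho_0$, requires $\Omega(N\sqrt d)$ queries.*

This implies the lower bound in Theorem 1.1. Take $N=\lfloor1/(20\epsilon)\rfloor$, and let $d$ be the largest power of two not exceeding $\min\{r,N/100\}$. If this fails to give $d\ge d_0$, then $\min\{r,1/\epsilon\}=O(1)$ and the pure-state bound suffices.

### 4.1 The hard instances

We define two ensembles, with parameters
$$(L_1,K_1)=(N,1),\qquad(L_2,K_2)=(2N,4).$$
Both satisfy $K/L^2=1/N^2$. We drop the subscript when a statement applies to either.

Let $G$ consist of the first $d$ rows and last $K$ columns of a Haar-random $L\times L$ unitary. Put $Y=GG^\dagger$ and $B=I-Y$. Then $0\prec B\preceq I$ almost surely, and the law of $B$ is unitarily invariant. For an independent Haar-random $U\in\mathrm U(d)$, set
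$$g=UB^{1/2},\qquad|\psi\rangle=\frac1{\sqrt{\operatorname{tr}B}}\sum_{j,k}g_{jk}|j\rangle|k\rangle.$$
In this section $\psi$ purifies $\rho_0=B^T/\operatorname{tr}B$, which lives on the second register.

Add a flag qubit to the purifying register so that $\psi$ is orthogonal to the all-zero state $|\bot\rangle$. The oracle is the reflection
$$Q=I-(|\bot\rangle-|\psi\rangle)(\langle\bot|-\langle\psi|),\tag{3}$$
which prepares $\psi$ and is its own inverse. The circuit for $I/d$ is fixed.

**Lemma 4.2.** *With probability at least $0.99$, $\mathrm T_\infty(\rho_0,I/d)$ is at least $0.45/N$ in ensemble 1, and at most $0.3/N$ in ensemble 2.*

*Proof.* The matrix $G^\dagger G$ is a $K\times K$ corner of a random rank-$d$ projector on $\mathbb C^L$. Its mean is $(d/L)I$, and each entry has variance at most $d/L^2$. By Markov's inequality, with probability at least $0.99$ all $K$ nonzero eigenvalues of $Y$ equal $(1+O(d^{-1/2}))d/L$.

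Now
$$\rho_0-I/d=\frac{(\operatorname{tr}Y/d)I-Y^T}{d-\operatorname{tr}Y},$$
so the distance is $(1+O(d^{-1/2}))/(2L)$. ∎

### 4.2 Weighted shifts and a cutoff on highest weights

We use standard representation theory [GW09]. The irreducible representations $V_\nu$ of $\mathrm U(d)$ are indexed by nonincreasing $\nu\in\mathbb Z^d$. We have
$$\mathcal H=L^2(\mathrm U(d))=\bigoplus_\nu\mathcal H_\nu,$$
where $\mathcal H_\nu$ is spanned by the matrix coefficients of $V_\nu$. Let $\Pi_\nu$ be its projector.

Functions in $\mathcal H_\nu$ extend rationally to $\mathrm{GL}_d(\mathbb C)$. Under right translation $(\pi(A)f)(U)=f(UA)$, the space $\mathcal H_\nu$ is a sum of copies of $V_\nu$, and $\pi(A)^\dagger=\pi(A^\dagger)$.

Tensoring $V_\nu$ with $\mathbb C^d$ gives $\bigoplus_iV_{\nu+e_i}$. Tensoring with the dual representation $A\mapsto A^{-T}$ gives $\bigoplus_iV_{\nu-e_i}$. Sequences that are not nonincreasing are omitted. Define
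$$c_i=\nu_i-i+1,\qquad p_i=\frac{\dim V_{\nu+e_i}}{d\,\dim V_\nu}=\frac1d\prod_{j\ne i}\frac{c_i-c_j+1}{c_i-c_j},$$
where the last equality is Weyl's dimension formula. We write $\mathbb E_\nu$ for expectation over $i\sim p$, and $c$ for the random variable $c_i$.

Let $E_{ij}=\mathrm d\pi(|i\rangle\langle j|)$. The Hermitian operator $X=\sum_{i,j}|i\rangle\langle j|\otimes E_{ji}$ acts as $c_i$ on $V_{\nu+e_i}\subseteq\mathbb C^d\otimes V_\nu$. By Schur's lemma,
$$\operatorname{tr}_{\mathbb C^d}h(X)=d\,\mathbb E_\nu h(c)\quad\text{on }\mathcal H_\nu.\tag{4}$$

Define $T_0f=d^{-1/2}\sum_{j,k}|jk\rangle\otimes U_{jk}f$. For bounded weights $a(\nu,i)$, define the *weighted shift*
$$\mathsf S[a]=\sum_{\nu,i}a(\nu,i)\,\Pi_{\nu+e_i}T_0\Pi_\nu.$$
Its norm is given by
$$\|\mathsf S[a]\|^2=\sup_\nu\mathbb E_\nu|a(\nu,i)|^2.\tag{5}$$
Indeed, $\mathsf S[a]^\dagger\mathsf S[a]$ commutes with left and right translations, so it is scalar on each $\mathcal H_\nu$. Character orthogonality shows that the squared Frobenius norm of $\Pi_{\nu+e_i}T_0\Pi_\nu$ is $\dim V_\nu\dim V_{\nu+e_i}/d=p_i\dim\mathcal H_\nu$. This determines the scalar.

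Put $C_k(\nu)=d\,\mathbb E_\nu c^k$, so that $C_1=\sum_i\nu_i$. Our cutoff is
$$\omega(\nu)=\max\left\{0,\ 1-\frac{C_4(\nu)}{(N/4)^4}-\theta|C_1(\nu)|\right\}.$$
It satisfies $\omega(0)=1$. Call $\nu$ *inner* if $\omega(\nu)>0$, and *active* if $\nu$ or some $\nu+e_i$ is inner.

**Lemma 4.3.** *Every active $\nu$ satisfies*
$$\max_i|\nu_i|\le N/4+1,\qquad\mathbb E_\nu c^4=O(N^4/d),\qquad\mathbb E_\nu\big(\omega(\nu+e_i)-\omega(\nu)\big)^2=O(\theta^2).$$

*Proof.* For a unit highest weight vector $v$, the expectation of $X$ in $|i\rangle\otimes v$ is $\nu_i$. Jensen's inequality and (4) give $\nu_i^4\le C_4(\nu)$. This proves the first claim and shows that $|c|\le N/2$.

Partial fractions give the Perelomov–Popov generating function [PP68]:
$$\prod_j\frac{z-c_j+1}{z-c_j}=1+\sum_{k\ge0}C_kz^{-k-1}.$$
Replacing $\nu$ by $\nu+e_i$ multiplies the left side by $1+((z-c_i)^2-1)^{-1}$. Comparing coefficients of $z^{-5}$ gives
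$$C_4(\nu+e_i)-C_4(\nu)=4c_i^3+3dc_i^2+(2C_1+4)c_i+C_2+d.\tag{6}$$
This is $O(N^3)$. Hence $C_4(\nu)=O(N^4)$, which is the second claim.

Write $\|\cdot\|_{(2)}$ for the root mean square under $p$. The second claim yields
$$\|c^3\|_{(2)}=O(N^3/\sqrt d),\qquad|C_1|\,\|c\|_{(2)}\le C_2\le d\|c^2\|_{(2)}=O(\sqrt d\,N^2).$$
Since $d\le N$, the root mean square of (6) is $O(N^3/\sqrt d)$. Finally, $C_1$ increases by exactly $1$, and the third claim follows. ∎

### 4.3 The holomorphic embedding

Let $\Lambda=\{\nu:\max_i|\nu_i|\le N/3\}$ and $\mathcal H_\Lambda=\bigoplus_{\nu\in\Lambda}\mathcal H_\nu$. The set $\Lambda$ contains all active weights and their neighbors. On $\mathbb C^d\otimes\mathcal H_\Lambda$, we have $\|X\|\le N/2-1$. Define
$$w(x)=1-\frac K{L+x}.$$

**Lemma 4.4.** *For $\max_i|\nu_i|\le N/3+2$, the expectation $\mathbb E\,\pi(B)$ exists on $\mathcal H_\nu$ and equals a positive scalar $R(\nu)$. Within this range, $R(\nu+e_i)=w(c_i)R(\nu)$.*

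*Proof.* Let $\beta_i$ be the ratio of the $i$-th and $(i-1)$-st leading principal minors of $B$. By Cholesky factorization, a unit highest weight vector satisfies $\langle v,\pi(B)v\rangle=\prod_i\beta_i^{\nu_i}$.

The matrix $B$ is the Gram matrix of the first $d$ rows of the Haar unitary, restricted to the first $L-K$ coordinates. Condition on the first $i-1$ rows. The next row is uniform on the unit sphere of their orthogonal complement, which has dimension $L-i+1$. The number $\beta_i$ is its squared projection onto the intersection of that complement with $\mathbb C^{L-K}$. This intersection has dimension $L-K-i+1$ almost surely.

Thus the $\beta_i$ are independent, with laws $\mathrm{Beta}(L-K-i+1,K)$. The required moments are finite, and
$$\mathbb E\beta_i^{\nu_i+1}/\mathbb E\beta_i^{\nu_i}=w(c_i).$$
The unitary orbit of $v$ is a tight frame in $V_\nu$, and $\pi(B)\succeq0$. Unitary invariance therefore gives integrability, and Schur's lemma gives the scalar $R(\nu)=\prod_i\mathbb E\beta_i^{\nu_i}$. ∎

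Let $\mathcal L$ be the space of square-integrable functions of $(B,U)$. Regard $R$ and $\omega$ as operators that are scalar on each $\mathcal H_\nu$. Define
$$J:\mathcal H_\Lambda\to\mathcal L,\qquad(Jf)(B,U)=(R^{-1/2}f)(UB^{1/2}).$$
For a function $F$ of $B$,
$$J^\dagger FJ=R^{-1/2}\,\mathbb E[F(B)\otimes\pi(B)]\,R^{-1/2}.$$
In particular, $J$ is an isometry. Decomposing tensor products and applying Lemma 4.4 gives
$$J^\dagger BJ=w(X),\qquad J^\dagger B_{(1)}B_{(2)}J=w(X_{(1)})\,w(X_{(2)}+S).\tag{7}$$
Parenthesized subscripts specify one of two copies of $\mathbb C^d$, and $S$ swaps these copies. The second identity holds because $X_{(2)}+S$ is the operator $X$ for the representation $\mathbb C^d_{(1)}\otimes V_\nu$.

Similarly, the eigenvalues of $J^\dagger B^{-T}J$ are
$$R(\nu-e_i)/R(\nu)=1/w(c_i-1)=1+O(1/N).\tag{8}$$

The next lemma controls how far multiplication by entries of $B$ moves a function out of the range of $J$.

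**Lemma 4.5 (Covariance bound).** *For all $h_{kl}\in\mathcal H_\Lambda$,*
$$\Big\|(I-JJ^\dagger)\sum_{k,l}B_{kl}Jh_{kl}\Big\|^2=O(N^{-2})\sum_{k,l}\|h_{kl}\|^2.$$

*Proof.* Put $Z=(L+X)^{-1}$, so that $\|Z\|\le2/N$. We also need a bound on its partial transpose $Z^T$ over $\mathbb C^d$. By (7), $KZ^T=J^\dagger Y^TJ$. Since $0\preceq Y^T\preceq B^{-T}-I$, equation (8) gives $\|Z^T\|=O(1/N)$.

Let $M=J^\dagger B_{(1)}(I-JJ^\dagger)B_{(2)}J$. Using (7) and the resolvent identity twice,
$$\begin{aligned}M&=K\,w(X_{(1)})\,Z_{(2)}S\,(L+X_{(2)}+S)^{-1}\\&=K\,w(X_{(1)})\,Z_{(2)}Z_{(1)}S+M',\qquad\|M'\|=O(N^{-3}).\end{aligned}$$
Write $M=\sum|i\rangle\langle j|\otimes|k\rangle\langle l|\otimes M_{ij,kl}$ and $h=\sum|k\rangle|l\rangle\otimes h_{kl}$. Since $B$ is Hermitian, the quantity to be bounded is
$$\sum_{i,j,k,l}\langle h_{ji},M_{ij,kl}h_{kl}\rangle.$$

The main term of $M$ has entries $K\sum_mw(X)_{im}Z_{kj}Z_{ml}$. Its contribution is therefore
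$$K\,\langle h,\ w(X_{(2)})\,(Z^T)_{(1)}\,Z_{(2)}\,h\rangle=O(N^{-2})\|h\|^2.$$

For $M'$, fix $j,k$ and sum over $i,l$. The result is a matrix element of $M'$ between vectors of norms $\|h_{j\cdot}\|$ and $\|h_{k\cdot}\|$. The total contribution is at most
$$\|M'\|\Big(\sum_j\|h_{j\cdot}\|\Big)^2\le d\,\|M'\|\,\|h\|^2=O(N^{-2})\|h\|^2.\qquad∎$$

### 4.4 A query acts approximately as a weighted shift

Let $\widehat T:\mathcal L\to\mathbb C^{d^2}\otimes\mathcal L$ be the isometry that multiplies a function by $|\psi\rangle$. Define
$$a(\nu,i)=\sqrt{w(c_i)/w(0)}\quad\text{if }\nu,\nu+e_i\in\Lambda,$$
and $a(\nu,i)=0$ otherwise. Put $\mathsf S=\mathsf S[a]$. When $\nu,\nu+e_i\in\Lambda$,
$$a(\nu,i)^2=1+\frac{Kc_i}{(L-K)(L+c_i)}=1+\frac{c_i}{N^2}+O\left(\frac{c_i^2}{N^3}\right).\tag{9}$$
Here we used $|c_i|\le c_i^2$ for integers. The linear term in (9) is the same for both ensembles.

**Lemma 4.6.** *Let $\Pi$ project onto the sum of the spaces $\mathcal H_\nu$ with $\nu$ inner. Then*
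$$\|(\widehat TJ-J\mathsf S)\Pi\|=O(\theta),\qquad\|(\widehat T^\dagger J-J\mathsf S^\dagger)\Pi\|=O(\theta).$$

*Proof.* Put $\tau=\operatorname{tr}B/(d\,w(0))$ and $T=\sqrt\tau\,\widehat T$. The operator $T$ multiplies by the entries of $g/\sqrt{d\,w(0)}$.

*Normalization.* By (4), (7), (9), and Lemma 4.3, on an inner $\mathcal H_\nu$ we have
$$J^\dagger\tau J=1+\frac{C_1}{dN^2}+O\left(\frac{\mathbb E_\nu c^2}{N^3}\right)=1+O(\theta).$$
Lemma 4.5 with $h_{kl}=\delta_{kl}f/(d\,w(0))$ gives $\|(I-JJ^\dagger)\tau J\|=O(\theta)$. Hence $\|(\tau-1)J\Pi\|=O(\theta)$.

Since $|\sqrt\tau-1|\le|\tau-1|$ and $\tau$ commutes with $\widehat T$, it suffices to prove both claims with $T$ in place of $\widehat T$.

*Creating a copy.* Holomorphic extension respects products. Lemma 4.4 therefore gives $J^\dagger TJ=\mathsf S$ and $TJ\Pi=J\mathsf S\Pi$. This proves the first claim. It also reduces the second to bounding $(I-JJ^\dagger)T^\dagger J\Pi$.

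*Erasing a copy.* Let $\xi=(\xi_{jk})$ have entries in the range of $\Pi$. From $g^\dagger=Bg^{-1}$, we obtain
$$T^\dagger J\xi=\frac1{\sqrt{d\,w(0)}}\sum_{k,l}B_{kl}Jh_{kl},\qquad h_{kl}=R^{1/2}\sum_j(U^{-1})_{lj}R^{-1/2}\xi_{jk}.$$
Each $h_{kl}$ lies in $\mathcal H_\Lambda$.

Without the factors $R^{\pm1/2}$, the map $\xi\mapsto h$ is the restriction of a unitary. That unitary is a sum of $d$ contractions, the $i$-th consisting of its blocks $\nu\to\nu-e_i$. By (8), the factors $R^{\pm1/2}$ multiply each block by $1+O(1/N)$. Thus
$$\|h\|\le(1+O(d/N))\|\xi\|.$$
Lemma 4.5 now gives $\|(I-JJ^\dagger)T^\dagger J\xi\|=O(\theta)\|\xi\|$. ∎

### 4.5 The adversary argument

*Proof of Theorem 4.1.* Restore the ensemble subscripts and define
$$\Gamma=J_1\,\omega\,J_2^\dagger:\mathcal L_2\to\mathcal L_1.$$
This is a contraction, and it maps the constant function $1$ to the constant function $1$.

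Both $\mathsf S_1\omega-\omega\mathsf S_2$ and $\omega\mathsf S_1-\mathsf S_2\omega$ are weighted shifts whose weights vanish unless $\nu$ is active. By (9), these weights have magnitude
$$O\big(c_i^2/N^3+|\omega(\nu+e_i)-\omega(\nu)|\big).$$
By (5) and Lemma 4.3, both operators have norm $O(\theta)$.

Recall that $\omega=\Pi\omega\Pi$. Apply Lemma 4.6 to ensemble 1 and its adjoint to ensemble 2. With $\approx$ denoting equality up to $O(\theta)$ in norm,
$$\widehat T_1\Gamma\approx J_1\mathsf S_1\omega J_2^\dagger\approx J_1\omega\mathsf S_2J_2^\dagger\approx\Gamma\widehat T_2.$$
The same argument gives $\widehat T_1^\dagger\Gamma\approx\Gamma\widehat T_2^\dagger$.

Let $\mathcal Q_b$ be the oracle (3), acting jointly on the query register and $\mathcal L_b$. Then
$$\mathcal Q_b=I-|\bot\rangle\langle\bot|+\widehat T_b\langle\bot|+|\bot\rangle\widehat T_b^\dagger-\widehat T_b\widehat T_b^\dagger.$$
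Consequently $\|\mathcal Q_1\Gamma-\Gamma\mathcal Q_2\|=O(\theta)$, and the same holds for controlled queries.

Consider any algorithm, with measurements deferred. Let $\Psi_b$ be its state as a function of the random oracle from ensemble $b$. The quantity $\langle\Psi_1,\Gamma\Psi_2\rangle$ starts at $1$. Oracle-independent gates preserve it, and each query changes it by $O(\theta)$.

By Lemma 4.2, an estimator gives a distinguisher with acceptance probabilities $q_1\ge0.66$ and $q_2\le0.34$. Its acceptance projector commutes with $\Gamma$. At the end of the algorithm, therefore,
$$|\langle\Psi_1,\Gamma\Psi_2\rangle|\le\sqrt{q_1q_2}+\sqrt{(1-q_1)(1-q_2)}\le\sqrt{1-(q_1-q_2)^2}<0.95.$$
Thus $\Omega(1/\theta)$ queries are necessary. ∎

## 5 A nearly optimal quantum sample algorithm for estimating operator norm distance

Fix even integers $0\le k<m$. Let $W_x$ be a sum of $m$ independent signs of mean $x$, and define
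$$f(x)=\Pr[|W_x|>k].$$
Fourier inversion on the even integers gives
$$1-f(x)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\sin((k+1)t)}{\sin t}\,(\cos t+ix\sin t)^m\,dt.\tag{10}$$

### 5.1 An unbiased observable with dimension-free variance

**Lemma 5.1.** *For every integer $\ell\ge4$, there is an observable on $m\ell$ copies of $\rho_0\otimes\rho_1$ with mean $\operatorname{tr}(f(\Delta)-f(0)I)$ and variance $O(1/\ell)$.*

*Proof.* Split the pairs into $m$ blocks of size $\ell$. Introduce a formal register $0$ of the same dimension as the states. For a pair $\alpha$, let
$$D_\alpha=(S_{0,\alpha0}-S_{0,\alpha1})/2,$$
where $S_{0,\alpha b}$ swaps register $0$ with the copy of $\rho_b$ in that pair. Taking the expectation over the pair turns $D_\alpha$ into $\Delta$ acting on register $0$.

Let $\overline D_j$ be the average of $D_\alpha$ over block $j$. Define the following operator on the samples, with factors in increasing order of $j$:
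$$H_t=\operatorname{tr}_0\prod_{j=1}^m(\cos t+i\sin t\,\overline D_j).$$
Its mean is $\operatorname{tr}A^m$, where $A=\cos t+i\sin t\,\Delta$. Note that $\|A\|^2\le1-\frac34\sin^2t$.

Let $\Omega$ be the product state of the samples, and write $\|M\|_\Omega^2=\operatorname{tr}(\Omega M^\dagger M)$. The expectations $\mathcal E_\alpha$ over individual pairs are commuting orthogonal projections for this seminorm. Expand each factor of $H_t$ as
$$A+\frac{i\sin t}\ell\sum_{\alpha\in\text{block }j}(D_\alpha-\Delta).$$
The terms of the product are indexed by sets $\{\alpha_1,\dots,\alpha_s\}$ of pairs from distinct blocks, and are mutually orthogonal. For $s\ge1$, such a term equals
$$\left(\frac{i\sin t}\ell\right)^s\prod_{j=1}^s(\mathrm{id}-\mathcal E_{\alpha_j})\ \operatorname{tr}_0\big(A^{m_0}D_{\alpha_1}A^{m_1}\cdots D_{\alpha_s}A^{m_s}\big),$$
where $\sum_jm_j=m-s$.

The partial trace in this expression has operator norm at most $\|A\|^{m-s}$. To see this, expand each $D_\alpha$ into its two swaps. Use cyclicity on register $0$ to move $A^{m_s}$ to the front. Then pass each power of $A$ through the next swap, onto a sample register. What remains inside the partial trace is a cycle of length $s+1$ containing register $0$. Its partial trace is a permutation of the samples, and so has norm $1$.

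There are $\binom ms\ell^s$ terms of order $s$. Hence
$$\begin{aligned}\|H_t-\operatorname{tr}A^m\|_\Omega^2&\le\sum_{s\ge1}\binom ms\left(\frac{\sin^2t}\ell\right)^s\|A\|^{2(m-s)}\\&\le\frac{m\sin^2t}\ell\left(1-\tfrac12\sin^2t\right)^{m-1}.\end{aligned}$$
The same bound holds for the adjoint, whose factors occur in reverse order.

Our observable is the Hermitian part of
$$\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{\sin((k+1)t)}{\sin t}\,\big((\operatorname{tr}_0I)\cos^mt-H_t\big)\,dt.$$
Equation (10) gives its mean. By the triangle inequality, its standard deviation is at most
$$\frac1\pi\sqrt{\frac m\ell}\int_{-\pi/2}^{\pi/2}\left(1-\tfrac12\sin^2t\right)^{(m-1)/2}dt=O(\ell^{-1/2}).\qquad∎$$

### 5.2 The quantum sample algorithm

**Theorem 5.2.** *There is an $(\eta,\delta)$-test using $O(\log(2\kappa)/\delta^2)$ samples, where $\kappa=\min\{2r,1/\eta\}$.*

*Proof.* Choose an even $m=O(\log(2\kappa)/\delta^2)$ such that $m\ge12/\delta$ and
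$$\gamma:=e^{-m\delta^2/72}\le\frac1{32\kappa}.$$
Choose an even $k$ with $|k/m-(\eta-\delta/2)|\le1/m$, and put $x_0=\eta-3\delta/4\ge\eta/4$. We have $x_0+\delta/6\le k/m\le\eta-\delta/6$. Hoeffding's inequality gives
$$f(x_0)\le2\gamma,\qquad f(\eta)\ge1-\gamma.$$

Write $f(x)=u(x)+u(-x)$, where $u(x)=\Pr[W_x>k]$. The derivative $u'(x)$ is a positive multiple of
$$(1+x)^{(m+k)/2}(1-x)^{(m-k)/2-1}.$$
It increases for $-1<x<k/m$, and $u'(x)\ge u'(-x)$ for $x\ge0$. Thus $f$ is even, nondecreasing on $[0,1]$, and convex on $[-k/m,k/m]$.

If $\|\Delta\|\ge\eta$, every eigenvalue contributes nonnegatively, and
$$\operatorname{tr}(f(\Delta)-f(0)I)\ge f(\eta)-f(0)\ge1-3\gamma\ge3/4.$$
If $\|\Delta\|\le\eta-\delta$, convexity and (1) give
$$\operatorname{tr}(f(\Delta)-f(0)I)\le\frac{\|\Delta\|_1}{x_0}f(x_0)\le8\gamma\kappa\le1/4.$$

Measure the observable of Lemma 5.1 with $\ell$ a sufficiently large constant, and compare the outcome with $1/2$. Chebyshev's inequality completes the proof. ∎

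Combining Theorem 5.2 with Lemma 2.1 proves Theorem 1.2.
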